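\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mus}{\mu^{\mathrm{sym}}}
\newcommand{\Hs}{H^{\mathrm{sym}}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Heights and the Cauchy-Davenport problem for linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herdade, Kim and Kopparty asked how small the image of $A_1\times\dots\times A_n$ can be under a given linear map $L$ of rank $m$. We attach a height $H(L)$ to every linear map. For sets of large size $k$, in $\R$ or of small density in $\F_p$, we show that the smallest image has size between $(H(L)-o(1))k^m$ and $O_{n,\varepsilon}(H(L)^{1+\varepsilon})k^m$. For integer matrices we find the exact leading constant when the sets coincide, and the optimal constants in lower bounds by weighted products of the $|A_i|$. We also prove a non-asymptotic bound that is attained by totally unimodular matrices of every rank.

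The main proof turns finite sets into densities on the completions of a number field, where Barthe's reverse Brascamp-Lieb inequality applies.
\end{abstract}

\section{Introduction}

The Cauchy-Davenport theorem gives $|A+B|\ge\min\{p,|A|+|B|-1\}$ for nonempty $A,B\subseteq\F_p$. Herdade, Kim and Kopparty~\cite{HKK} proposed replacing addition by an arbitrary linear map. Let $L$ be an $m\times n$ matrix of rank $m$ over a field $\F$. Write $L(A_1,\dots,A_n)$ for the image of $A_1\times\dots\times A_n$, and put
$$\mu(L,k)=\min_{|A_i|=k}|L(A_1,\dots,A_n)|,\qquad \mus(L,k)=\min_{|A|=k}|L(A,\dots,A)|.$$
They determined $\mu(L,k)$ for $m=n-1$ and $p\ge2k-1$, and Kim and Potukuchi~\cite{KimP} later gave a combinatorial proof. An example in~\cite{HKK} shows that for smaller rank the answer depends on the arithmetic of the entries. The main problem left open there is to find the best bound for every $L$. The same paper asks about $\mus$, and about the problem over $\R$.

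For $m=1$, estimating $\mus$ is the problem of sums of dilates. Its leading constant was found by Bukh~\cite{Bukh} for rational coefficients, by Krachun and Petrov~\cite{KP} for $A+\lambda A$ with $\lambda$ an algebraic integer, and by Conlon and Lim~\cite{CL} for all algebraic coefficients. For transcendental $\lambda$, Konyagin and \L aba~\cite{KL} showed that $|A+\lambda A|/|A|$ tends to infinity. We know of no comparable results for $1<m<n-1$.

Our main theorem, Theorem~\ref{thm:main}, treats every linear map of every rank. It says that $\mu(L,k)/k^m$ and $\mus(L,k)/k^m$ are governed by heights of $L$, in the sense of number theory. We begin with a case that needs no definitions. Throughout, $p$ is the characteristic of $\F$, with $p=\infty$ in characteristic zero.

\begin{theorem}\label{thm:int}
Let $L$ be an $m\times n$ integer matrix of rank $m$. Let $\Delta_B$ run over its $m\times m$ minors, and let $g$ be their greatest common divisor. As $k\to\infty$ and $k/p\to0$,
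$$\mus(L,k)=\Big(\frac1g\sum_B|\Delta_B|+o(1)\Big)k^m.$$
\end{theorem}

Some comments on our results:
\begin{itemize}
\item Theorem~\ref{thm:main} decides exactly when $\mu(L,k)=O(k^m)$, and then determines the constant up to a factor $H(L)^{o(1)}$ as $H(L)\to\infty$. For $m=1$, its lower bound on $\mus$ is the theorem of Conlon and Lim.
\item The bounds can be very close. For the matrix $\left(\begin{smallmatrix}1&0&100&1\\0&1&1&100\end{smallmatrix}\right)$, it is shown in~\cite{HKK} that $\mu(L,k)\ge100k^2$. We show that the true constant lies between $401.98$ and $402$.
\item Theorem~\ref{thm:exact} has no error term. It extends the main theorem of~\cite{HKK} to a bound that is tight in every rank.
\item We do not determine the exact constant in $\mu(L,k)$ for all $L$. Our asymptotic results also say nothing about subsets of $\F_p$ of large density.
\end{itemize}

\subsection{Proof Outline}

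Suppose that the image has size $O(k^m)$. By Freiman's theorem the sets are dense in a progression. The entries of $L$ act on this progression, which forces them to generate a number field $K$. We then map the sets into a product $G$ of archimedean and $q$-adic completions of $K$, where they converge to densities $f_i$. The plan of passing through Freiman's theorem and local densities to a continuous inequality comes from~\cite{KP,CL}. Here the $q$-adic completions take the place of the lattice densities of~\cite{CL}.

We carry only one combinatorial fact to the limit: $L$ is injective on the variables of any basis of its columns. This bounds the density of the image pointwise. We then integrate out one completion at a time. Each contributes one local factor of the height, and conditional entropies of the $f_i$ tell us where to evaluate that factor.

For the upper bound we need sets that behave like ideals with non-integer exponents. We build them from chains of almost invariant subsets of a finite ring.

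\paragraph{Organization of this paper} Section~\ref{sec:main} defines the heights and states the results. Section~\ref{sec:proof} proves the main theorem and Theorem~\ref{thm:int}. Section~\ref{sec:rational} treats rational matrices, and Section~\ref{sec:exact} proves the non-asymptotic bound. Section~\ref{sec:questions} lists some questions.

\paragraph{Notation} The columns of $L$ are $\ell_1,\dots,\ell_n$. They are assumed nonzero, since zero columns can be deleted. A \emph{basis} is an $m$-set $B\subseteq[n]$ whose minor $\Delta_B$ is nonzero, and $\one_B$ is its indicator vector. For $t\in\R_{>0}^n$ we write $t^B=\prod_{i\in B}t_i$ and $t^c=\prod_it_i^{c_i}$. The all-ones vector is $\one$.

\section{The main result}\label{sec:main}

Row operations and column permutations change neither $\mu$ nor $\mus$, and the case $m=n$ is trivial. So we may assume that $L$ is in \emph{standard form}: $m<n$ and the first $m$ columns form the identity matrix.

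Join $j\le m$ to $i>m$ when $L_{ji}\ne0$. If this graph is disconnected, then $L$ is a direct sum and $\mu$ is the product of its values on the summands. If it is connected, we can rescale rows and columns so that the entries along a spanning tree equal $1$. This preserves $\mu$. A matrix in standard form with such a tree is in \emph{normal form}.

For a place $v$ of a number field $K$, let $|x|_v$ be the factor by which multiplication by $x$ scales Haar measure on the completion $K_v$. Then $\prod_v|x|_v=1$ for $x\in K^\times$. For infinite $v$ put $d_v=[K_v:\R]$. For finite $v$, let $N_v$ be the size of the residue field, and give the valuation ring $\cO_v$ measure $1$.

\begin{definition}
Let $L$ be in standard form, with entries generating a number field $K$ of degree $d$. For $t\in\R_{>0}^n$ put
$$P_v(t)=\begin{cases}
\max_B|\Delta_B|_v\,t^B & v\text{ finite},\\[2pt]
\sum_B|\Delta_B|\,t^B & v\text{ infinite},\ K=\Q,\\[2pt]
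\min_{|\det T|=1}\Big(\frac1m\sum_it_i^{1/d_v}\|T\ell_i\|\Big)^{md_v} & v\text{ infinite},\ K\ne\Q.
\end{cases}$$
Here $T$ is an $m\times m$ matrix over $K_v$, and the norm is Euclidean. Define
$$\Hs(L)=\prod_vP_v(\one),\qquad H(L)=\inf\prod_vP_v(t_v).$$
The infimum is over families $t_v=(t_{1,v},\dots,t_{n,v})$ with $t_v=\one$ for all but finitely many $v$, and $\prod_vt_{i,v}=1$ for every $i$.
\end{definition}

\begin{definition}
Let $L$ be in standard form over any field $\F$. A \emph{lift} of $L$ is a matrix $\tilde L$ in standard form with algebraic entries, together with a ring homomorphism $\Z[\text{entries of }\tilde L]\to\F$ taking $\tilde L$ to $L$. Let $\Hs(L)$ be the infimum of $\Hs(\tilde L)$ over all lifts. If $L$ is in normal form, let $H(L)$ be the infimum of $H(\tilde L)$ over all lifts in normal form.
\end{definition}

In characteristic zero, a matrix with algebraic entries is its own only lift. A matrix with a transcendental entry has no lift, and its height is $\infty$.

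\begin{theorem}\label{thm:main}
Fix $n$, $\varepsilon>0$ and $H_0\ge1$. There are $k_0$ and $\alpha>0$ such that the following hold for every field $\F$, every $m\times n$ matrix $L$ over $\F$, and every $k$ with $k_0\le k\le\alpha p$.
\begin{enumerate}
\item If $L$ is in normal form, then
$$\mu(L,k)\ge\big(\min\{H(L),H_0\}-\varepsilon\big)k^m.$$
If also $H(L)\le H_0$, then $\mu(L,k)\le C(n,\varepsilon)H(L)^{1+\varepsilon}k^m$.
\item If $L$ is in standard form, then
$$\mus(L,k)\ge\big(\min\{\Hs(L),H_0\}-\varepsilon\big)k^m.$$
If also $\Hs(L)\le H_0$, then $\mus(L,k)\le\Hs(L)\,e^{C(n)\sqrt{\log\Hs(L)}}\,k^m$.
\end{enumerate}
\end{theorem}

The constants $C(n,\varepsilon)$ and $C(n)$ do not depend on $H_0$. For rational matrices the method also gives optimal constants for distinct sets.

\begin{theorem}\label{thm:product}
Let $L$ be a rational matrix in normal form. Let $c=\sum_Bw_B\one_B$, where every basis has weight $w_B>0$ and $\sum_Bw_B=1$. Put $\Gamma=\prod_v\inf_tP_v(t)/t^c$. As $\min|A_i|\to\infty$ and $\max|A_i|/p\to0$,
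$$|L(A_1,\dots,A_n)|\ge(\Gamma-o(1))\prod_i|A_i|^{c_i}.$$
Arithmetic progressions show that $\Gamma$ cannot be increased.
\end{theorem}

Our last result depends only on which sets of columns are independent.

\begin{theorem}\label{thm:exact}
Let $L$ be any matrix of rank $m$ over $\F$, and let $|A_i|=k_i\ge1$. Suppose that the row space of $L$ is spanned by vectors $y$ with $\sum_{i:\,y_i\ne0}(k_i-1)<p$. Then
$$|L(A_1,\dots,A_n)|\ge\sum_{I}\prod_{i\in I}(k_i-1),$$
where $I$ runs over the linearly independent sets of columns. If $L$ is the reduction of a totally unimodular matrix, then equality holds for $A_i=\{0,\dots,k_i-1\}$.
\end{theorem}

For $m=n-1$, this is the bound of~\cite{HKK}, under the same condition on $p$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Preliminaries: Barthe's inequality and heights}

We use the geometric case of the reverse Brascamp-Lieb inequality, for real or complex lines.

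\begin{lemma}[Barthe~\cite{Barthe}]\label{lem:barthe}
Let $\mathbb K$ be $\R$ or $\mathbb C$. Suppose that unit vectors $u_i\in\mathbb K^m$ and numbers $c_i>0$ satisfy $\sum c_iu_iu_i^*=I$. If $F,g_i\ge0$ are Borel functions with $F(\sum c_i\theta_iu_i)\ge\prod g_i(\theta_i)^{c_i}$ for all $\theta\in\mathbb K^n$, then $\int F\ge\prod(\int g_i)^{c_i}$.
\end{lemma}

Let $K\ne\Q$ and let $v$ be infinite. The minimum defining $P_v(t)$ is attained, since $\sum_it_i^{1/d_v}\|T\ell_i\|$ is a norm in $T$. At a minimizer put $y_i=t_i^{1/d_v}T\ell_i$. Differentiating along traceless Hermitian perturbations shows that $\sum y_iy_i^*/\|y_i\|$ is a scalar matrix. After rescaling $T$, we get unit vectors $u_i$ and numbers $0<c_i\le1$ with
\begin{equation}\label{eq:lewis}
t_i^{1/d_v}T\ell_i=c_iu_i,\qquad\sum_ic_iu_iu_i^*=I,\qquad P_v(t)=|\det T|^{-d_v}.
\end{equation}
This normalization goes back to Lewis~\cite{Lewis}; see also Ball~\cite{Ball}.

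At a finite place we clearly have
\begin{equation}\label{eq:absorb}
P_v(s_1t_1,\dots,s_nt_n)\le P_v(t)\max_Bs^B.
\end{equation}

\begin{lemma}\label{lem:height}
Let $L$ be in standard form, with entries generating a number field of degree $d$. Let $\mathcal H$ be $\Hs(L)$, or let $L$ be in normal form and let $\mathcal H$ be $H(L)$. Then $\mathcal H\ge2^{d/2}$, and $\prod_v\max\{1,|\Delta_B|_v\}\le\mathcal H^{C(n)}$ for every basis $B$. In particular, up to isomorphism only finitely many such $m\times n$ matrices have $\mathcal H\le H_0$.
\end{lemma}

\begin{proof}
In~\eqref{eq:lewis} we have $\det(\sum c_i^2u_iu_i^*)\le1$. By the Cauchy-Binet formula,
$$P_v(t)\ge\Big(\sum_B(|\Delta_B|_vt^B)^{2/d_v}\Big)^{d_v/2}.$$
This also holds at the infinite place of $\Q$. So at every place $P_v(t)\ge|\Delta_B|_vt^B$. For distinct bases $B,B'$ we also get $P_v(t)\ge(|\Delta_B\Delta_{B'}|_vt^Bt^{B'})^{1/2}$, with an extra factor $2^{d_v/2}$ if $v$ is infinite. There are at least two bases, so the product formula gives $\mathcal H\ge2^{d/2}$.

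Since $\Delta_{[m]}=1$, the second claim is immediate for $\Hs$. In normal form, each tree edge $\{j,i\}$ gives a basis $[m]-j+i$ with minor $\pm1$. For any basis $B$, the vector $\one_B-\one_{[m]}$ is a bounded integer combination of the vectors $\one_{[m]-j+i}-\one_{[m]}$, as one sees by following paths in the tree. Hence there are two lists $\mathcal B,\mathcal B'$ of $r\le C(n)$ bases that cover each index equally often, in which one member of $\mathcal B$ is $B$ and all other members of both lists have minor $\pm1$. Therefore
$$\max\{1,|\Delta_B|_v\}\prod_{B'\in\mathcal B'}t_v^{B'}\le P_v(t_v)^r.$$
Multiplying over $v$ proves the second claim. The entries are minors up to sign, so they have bounded degree and height when $\mathcal H\le H_0$. The last claim follows from Northcott's theorem.
\end{proof}

\subsection{From sets to functions}

In this subsection $\F,L,k$ and the $A_i$ vary along a sequence, while $m$ and $n$ are fixed. We suppress the index. Limits, asymptotic notation and assertions about the sequence are taken along a fixed nonprincipal ultrafilter. The ultraproduct of the fields is denoted ${}^*\F$.

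\begin{proposition}\label{prop:model}
Suppose that $k\to\infty$, $k/p\to0$, $|A_i|/k\to\kappa_i\in(0,\infty)$ and $|L(A_1,\dots,A_n)|=O(k^m)$. Suppose that $L$ is in normal form, or that $L$ is in standard form and all the $A_i$ are equal.

Then the entries of $L$ generate a number field $K\subseteq{}^*\F$. There is a finite set $S$ of places, containing all infinite places and some finite place, outside which every nonzero minor is a unit, such that the following holds for $G=\prod_{v\in S}K_v$. There are bounded, compactly supported Borel functions $f_i\ge0$ on $G$, and a Borel function $F\ge0$ on $G^m$, with
$$\int f_i=\kappa_i,\qquad\int F\le\lim|L(A_1,\dots,A_n)|/k^m,$$
and
\begin{equation}\label{eq:point}
F(Lx)\ge\max_B\prod_{i\in B}f_i(x_i)\quad\text{whenever all }f_i(x_i)>0.
\end{equation}
If the $A_i$ are equal, then so are the $f_i$.
\end{proposition}

\begin{proof}
\emph{Small sumsets.} Write $U\sim V$ if $|U|,|V|\asymp k$ and $|U+V|=O(k)$. This relation is symmetric and invariant under dilation. It is transitive by Ruzsa's inequality $|U+W||V|\le|U+V||V+W|$.

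Let $\lambda=L_{ji}\ne0$ with $i>m$. Choose one representation of each element of $A_j+\lambda A_i$, fix the other variables of index above $m$, and let the remaining $m-1$ variables run freely. The resulting image points are distinct, so $A_j\sim\lambda A_i$. In normal form, the tree then gives $A_i\sim A_j$ for all $i,j$. Under either hypothesis, $A=\bigcup A_i$ satisfies $A\sim A$ and $A\sim\lambda A$ for every nonzero entry $\lambda$.

\emph{A proper progression.} By the Green-Ruzsa theorem~\cite{GR}, $A$ lies in the sum of a subgroup of size $O(k)$ and a progression of bounded rank and volume $O(k)$. The subgroup is trivial, because $k/p\to0$. Hence
$$A\subseteq\Big\{\sum_{j\le r}z_jg_j:\ z_j\in\Z,\ |z_j|\le M_j\Big\},$$
where $r$ is bounded, the $M_j$ are positive integers and $\prod M_j=O(k)$. Choose such a progression with $r$ minimal. We claim that
\begin{equation}\label{eq:proper}
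z\mapsto\textstyle\sum z_jg_j\ \text{ is injective on }\{|z_j|\le aM_j\}\text{ for each fixed }a.
\end{equation}
Otherwise some $z\ne0$ with $z_j=O(M_j)=o(p)$ maps to $0$. Dividing by a common factor, we may take $z$ primitive. The map then factors through the lattice $\Z^r/\Z z$. Project the real box along $z$. The lattice points of the projection lift to lattice points in a bounded dilate of the box, so there are $O(k)$ of them. The discrete John theorem~\cite[Lemma 3.36]{TV} says that the lattice points of a symmetric convex body lie in a progression whose rank is at most that of the lattice, and whose volume is at most a constant times their number. This contradicts the minimality of $r$.

Reorder so that $M_j\to\infty$ exactly for $j\le s$; note that $s\ge1$. Let $Q_a$ be the set of sums $\sum_{j\le s}z_jg_j$ with $|z_j|\le aM_j$, and let $Q=Q_1$. Then $A\subseteq X+Q$ with $|X|$ bounded, and $Q\sim A$.

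\emph{The entries are algebraic.} Call $\lambda\in{}^*\F$ \emph{tame} if, for some fixed positive integer $a$ and some sequence of integer matrices $w$,
$$a\lambda g_j=\sum_{l\le s}w_{lj}g_l\quad(j\le s),\qquad w_{lj}=O(M_l/M_j).$$
The tame elements form a $\Q$-algebra. With $M=\operatorname{diag}(M_1,\dots,M_s)$, the matrix $M^{-1}wM$ is bounded. So the characteristic polynomial of $w$ has bounded integer coefficients, and is therefore a fixed polynomial. It vanishes at $a\lambda$, which is an eigenvalue of $w$. Thus tame elements are algebraic.

Let $\lambda$ be a nonzero entry of $L$. Then $Q\sim\lambda Q$, so $|Q+\lambda Q|\le D|Q|$ for a fixed integer $D$. Put $a=D!$ and fix $j\le s$. For $1\le b\le M_j/D$, two of the sets $Q+ib\lambda g_j$ with $0\le i\le D$ must meet. Hence $ab\lambda g_j\in Q_{2a}$. The case $b=1$ defines a coordinate vector $w_{\cdot j}$. If $(b-1)w_{\cdot j}$ lies in the box defining $Q_{2a}$, then $bw_{\cdot j}$ lies in the box defining $Q_{4a}$, and~\eqref{eq:proper} puts it back in the smaller box. Induction up to $b=\lfloor M_j/D\rfloor$ gives $w_{lj}=O(M_l/M_j)$. So the entries generate a number field $K$ of tame elements.

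\emph{A map to $G$.} Choose a finite set of rational primes $q$, including $2$, such that every nonzero minor is a unit at all other primes. Let $S$ consist of the places above these $q$ and $\infty$. Let $U\subseteq{}^*\F$ be the $\Q$-span of the sums $\sum_{j\le s}z_jg_j$ with $z_j=O(M_j)$. By~\eqref{eq:proper} there is a $\Q$-linear map
$$\sigma:U\to E=\R^s\times\prod_q\Q_q^s,\qquad\sum z_jg_j\mapsto\lim\big(M^{-1}z,(z)_q\big).$$
Tameness makes $U$ a vector space over $K$, and gives $\sigma(\lambda u)=T_\lambda\sigma(u)$ for $\lambda\in K$. Here $T_\lambda$ acts on $\R^s$ by $\lim M^{-1}wM/a$, and on $\Q_q^s$ by $\lim w/a$. The projection of $\sigma(U)$ to each factor spans that factor. So $\lambda\mapsto T_\lambda$ makes the factors into modules over $K\otimes\R$ and $K\otimes\Q_q$.

Let $\theta$ be a primitive element of $K$. On each factor, the characteristic polynomial of $T_\theta$ has rational coefficients, so it is a power of the minimal polynomial of $\theta$. Hence every $K_v$ with $v\in S$ is a direct summand of $E$, and there is a continuous $K$-linear surjection $\Pi:E\to G$. Extend $\Pi\sigma$ to a $K$-linear map $\phi$ from the $K$-span of $U\cup X$ to $G$.

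At each index of the sequence, define $\phi':A\to G$ by
$$\phi'\Big(x+\sum z_jg_j\Big)=\phi(x)+\Pi\big(M^{-1}z,(z)_q\big),$$
using one representation of each element. These maps take values in a fixed compact set, and $\lim\phi'(a)=\phi(a)$ for every sequence $a\in A$. For $y\in L(A_1,\dots,A_n)$, choose a preimage $a$ and put $\phi'(y)=L\phi'(a)$. Since $\phi$ is $K$-linear, every sequence $a\in\prod A_i$ satisfies $\lim\phi'(La)=L\phi(a)$. Applying this to the worst choice of $a$ at each index gives
\begin{equation}\label{eq:hom}
\phi'(La)-L\phi'(a)\to0\quad\text{uniformly in }a\in\textstyle\prod A_i.
\end{equation}

\emph{Limit measures.} As $z$ runs over the box defining $Q$, the points $(M^{-1}z,(z)_q)$ equidistribute in $[-1,1]^s\times\prod\Z_q^s$. The image of this uniform distribution under $\Pi$ has a bounded density. Since $|Q|=O(k)$, the measures $k^{-1}\sum_{a\in A_i}\delta_{\phi'(a)}$ converge weakly to a measure with bounded, compactly supported density $f_i$ and mass $\kappa_i$. We set $f_i=0$ on a Borel null set, so that it vanishes away from its Lebesgue points. Let $\nu$ be the weak limit of $k^{-m}\sum_y\delta_{\phi'(y)}$, summed over $y\in L(A_1,\dots,A_n)$.

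Let $V_\eta$ be the ball of radius $\eta$ about $0$ in $G^m$, and put
$$F(y)=\liminf_{\eta=2^{-l}\to0}\nu(y+V_\eta)/\vol V_\eta.$$
Fatou's lemma gives $\int F\le\nu(G^m)=\lim|L(A_1,\dots,A_n)|/k^m$.

Fix a basis $B$, and a point $x$ with all $f_i(x_i)>0$. For $j\notin B$, the point $x_j$ is in the support of $f_j$, so we can choose $a_j\in A_j$ with $\phi'(a_j)\to x_j$. With these variables fixed, $L$ is injective on $\prod_{i\in B}A_i$. By~\eqref{eq:hom}, $\nu$ therefore dominates the image of the measure $\prod_{i\in B}f_i(\xi_i)\,d\xi_i$ under the map
$$\xi\mapsto\sum_{i\in B}\xi_i\ell_i+\sum_{j\notin B}x_j\ell_j.$$
This map preserves Haar measure, since $\prod_{v\in S}|\Delta_B|_v=1$. Also $(x_i)_{i\in B}$ is a Lebesgue point of the product density. This proves~\eqref{eq:point}.
\end{proof}

\subsection{Integrating out the places}

For a probability density $\rho$, let $h(\rho)=-\int\rho\log\rho$. This is finite when $\rho$ is bounded and compactly supported. Jensen's inequality gives
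\begin{equation}\label{eq:gibbs}
\log\int_{\rho>0}e^\psi\ge\int\psi\rho+h(\rho).
\end{equation}

\begin{lemma}\label{lem:local}
Let $v$ be a place, which is finite if $K=\Q$, and let $t\in\R_{>0}^n$. There is $c\in\R_{\ge0}^n$ with the following property. Let $\rho_i$ be bounded, compactly supported probability densities on $K_v$, let $\psi_i\in L^1(\rho_i)$, and let $F\ge0$ be Borel on $K_v^m$. If $F(Lx)\ge\exp\sum\psi_i(x_i)$ whenever all $\rho_i(x_i)>0$, then
$$\int F\ge P_v(t)\exp\sum_i\Big(\int\psi_i\rho_i+c_i\big(h(\rho_i)-\log t_i\big)\Big).$$
\end{lemma}

\begin{proof}
If $v$ is finite, choose $B$ attaining $P_v(t)$ and take $c=\one_B$. For $j\notin B$, fix $x_j$ with $\rho_j(x_j)>0$ and $\psi_j(x_j)\ge\int\psi_j\rho_j$. Integrating over the other variables gives
$$\int F\ge|\Delta_B|_v\prod_{j\notin B}e^{\psi_j(x_j)}\prod_{i\in B}\int_{\rho_i>0}e^{\psi_i}.$$
Now apply~\eqref{eq:gibbs}.

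If $v$ is infinite, take $T$ and $c$ from~\eqref{eq:lewis}. Then $TLx=\sum c_i\theta_iu_i$, where $x_i=t_i^{1/d_v}\theta_i$. Lemma~\ref{lem:barthe}, applied to $F\circ T^{-1}$, gives
$$\int F\ge P_v(t)\prod_i\Big(t_i^{-1}\int_{\rho_i>0}e^{\psi_i/c_i}\Big)^{c_i}.$$
Again apply~\eqref{eq:gibbs}.
\end{proof}

\begin{proposition}\label{prop:integrate}
Let $f_i$ and $F$ be as in Proposition~\ref{prop:model}. There are numbers $t_{i,v}>0$, depending only on $f_i$ and $v$, such that
$$\prod_{v\in S}t_{i,v}=\kappa_i\qquad\text{and}\qquad\int F\ge\prod_{v\in S}P_v(t_v).$$
\end{proposition}

\begin{proof}
If $K\ne\Q$, put $G_0=G$, $F_0=F$, $g_i=f_i$ and $Z(t)=\max_Bt^B$. If $K=\Q$, let $G_0$ be the product of the finite factors of $G$, obtain $F_0$ and $g_i$ by integrating out the real variables, and put $Z=P_\infty$. In both cases we claim that
\begin{equation}\label{eq:start}
F_0(Lx)\ge Z\big(g_1(x_1),\dots,g_n(x_n)\big)\quad\text{whenever all }g_i(x_i)>0.
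\end{equation}
For $K\ne\Q$ this is~\eqref{eq:point}. For $K=\Q$, choose intervals $I_i\subseteq\R$ that carry all but an arbitrarily small part of the mass of $f_i(\cdot,x_i)$, and at whose endpoints this function is positive. By Shephard's theorem~\cite{Shephard}, the zonotope $L(I_1,\dots,I_n)$ is tiled by images of $m$-dimensional faces of $\prod I_i$, with one face in the directions of each basis $B$. By~\eqref{eq:point}, the integral of $F(\cdot,Lx)$ over the tile of $B$ is at least $|\Delta_B|\prod_{i\in B}\int_{I_i}f_i(\cdot,x_i)$. Summing over $B$ proves~\eqref{eq:start}.

Write $G_0=K_{v_1}\times\dots\times K_{v_s}$, and let $X_i=(X_{i,1},\dots,X_{i,s})$ be a random variable with density $g_i/\kappa_i$. Define
$$\log t_{i,0}=\E\log g_i(X_i),\qquad\log t_{i,l}=h(X_{i,l}\mid X_{i,l+1},\dots,X_{i,s})\quad(1\le l\le s).$$
These numbers are finite, and the chain rule for entropy gives $\prod_{l=0}^st_{i,l}=\kappa_i$.

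Obtain $F_l$ from $F_0$ by integrating out the first $l$ places. We show by induction that there are functions $\psi_{i,l}$ of the last $s-l$ coordinates, with $\E\psi_{i,l}(X_i)=0$, such that
\begin{equation}\label{eq:induct}
F_l(Lx)\ge Z(t_0)\prod_{j=1}^lP_{v_j}(t_j)\cdot\exp\sum_i\psi_{i,l}(x_i).
\end{equation}
This is to hold whenever each $x_i$ lies in a certain Borel set of full measure for the law of $(X_{i,l+1},\dots,X_{i,s})$.

The function $\log Z$ is convex in the logarithms of its arguments. A supporting hyperplane at $t_0$, with slope $c$, turns~\eqref{eq:start} into the case $l=0$ with $\psi_{i,0}=c_i(\log g_i-\log t_{i,0})$.

For the step from $l-1$ to $l$, fix the last $s-l$ coordinates of each $x_i$. Let $\rho_i$ be the conditional density of $X_{i,l}$, set to zero outside the full measure set from step $l-1$. For almost every value of the fixed coordinates, $\rho_i$ is a bounded, compactly supported probability density and $\psi_{i,l-1}\in L^1(\rho_i)$. Lemma~\ref{lem:local}, with $t=t_l$, gives~\eqref{eq:induct} for
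$$\psi_{i,l}=\int\psi_{i,l-1}\rho_i+c_i\big(h(\rho_i)-\log t_{i,l}\big).$$
The vector $c$ depends only on $v_l$ and $t_l$, so these functions have mean zero.

At $l=s$ the functions $\psi_{i,s}$ are constant, hence zero. If $K=\Q$, assign $t_0$ to the real place. Otherwise absorb $t_0$ into a finite place by~\eqref{eq:absorb}.
\end{proof}

\subsection{Constructing sets with small image}

The sets in the next lemma resemble the boxes of polynomials used in~\cite{KL}.

\begin{lemma}\label{lem:chain}
Let $R$ be a finite commutative ring, let $\eta_1,\dots,\eta_r\in R$, and let $J\ge1$ be an integer. There is an increasing chain of sets from $\{0\}$ to $R$, in which consecutive sizes differ by a factor at most $C(r,J)$, and every member $D$ satisfies
$$|D+\eta_1D+\dots+\eta_rD|\le C(r,J)\,|R|^{r/J}\,|D|.$$
\end{lemma}

\begin{proof}
Start with the subgroup $W=\{0\}$. Given a subgroup $W\ne R$, choose $g\notin W$, and run through the sets $P=W+\{-b,\dots,b\}g$ for $b=0,1,\dots$ until $P$ is a subgroup. Repeat until $P=R$. For each $P$ in this chain, put
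$$D=\sum_{a\in\{0,\dots,J-1\}^r}\eta_1^{a_1}\cdots\eta_r^{a_r}P.$$
Each step adds a set of size at most $3$ to $P$, so it multiplies $|D|$ by at most $3^{J^r}$. The set $P+P$ is covered by two translates of $P$, so $D+D$ is covered by $2^{J^r}$ translates of $D$.

Fix $\eta=\eta_i$ and write $D=Y+\eta Y+\dots+\eta^{J-1}Y$, where $Y$ collects the terms with $a_i=0$. Let $Y_a$ be the sum of the first $a$ of these summands, with $Y_0=\{0\}$. Some $a<J$ has $|Y_a+\eta^aY|\le|R|^{1/J}|Y_a|$. By Ruzsa's covering lemma, $\eta^aY$ is covered by at most $|R|^{1/J}$ translates of $Y_a-Y_a$. Multiply by $\eta^{J-a}$. Since $\eta^{J-a}Y_a\subseteq D=-D$, the set $\eta^JY$ is covered by as many translates of $D+D$. So $\eta D$ is covered by as many translates of $D+D+D$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $L$ be in standard form, with entries generating a number field $K$ of degree $d$. Let $L'$ range over the matrices of which $L$ is a lift. As $k\to\infty$ and $k/p\to0$,
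$$\mus(L',k)\le\big(e^{C(n)\sqrt d}\,\Hs(L)+o(1)\big)k^m,$$
and the exponential factor can be omitted if $K=\Q$. If $L$ is in normal form, then $\mu(L',k)\le(C(n,\varepsilon)H(L)^{1+\varepsilon}+o(1))k^m$.
\end{proposition}

\begin{proof}
Let $S$ consist of the infinite places, one place above $2$, and the places at which some nonzero minor is not a unit. Put $G=\prod_{v\in S}K_v$.

\emph{Counting.} Suppose that each $\Omega_i\subseteq G$ is the product of a convex body at the infinite places and a compact open set at the finite places. Then $L(\Omega_1,\dots,\Omega_n)$ has the same form. Dilate the convex bodies by a large factor $\Lambda$, and let $A_i$ be the set of $S$-integers in the resulting region. The $S$-integers form a lattice in $G$. Normalizing volume so that its covolume is $1$, we get
$$|A_i|=(\vol\Omega_i+o(1))\Lambda^d,\qquad|L(A_1,\dots,A_n)|\le(\vol L(\Omega_1,\dots,\Omega_n)+o(1))\Lambda^{dm}.$$
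If all $\vol\Omega_i\ge V$, then choosing $\Lambda$ and discarding surplus elements gives
\begin{equation}\label{eq:count}
\mu(L,k)\le\big(\vol L(\Omega_1,\dots,\Omega_n)/V^m+o(1)\big)k^m.
\end{equation}
This bound does not depend on the normalization of volume. It applies to $\mus$ if the $\Omega_i$ are equal.

The same bounds hold for $L'$. Indeed, after multiplication by a fixed integer, the $A_i$ consist of algebraic integers in $\Z[\text{entries of }L]$. A nonzero difference $x$ of two elements has norm $O(k)=o(p)$, and $x$ divides its norm in $\Z[x]$. So the homomorphism to $\F$ is injective on each $A_i$, and it cannot enlarge the image.

\emph{The infinite places.} Given $t_v$ for $v\mid\infty$, we find $V>0$ and convex bodies $\Omega_i^\infty$ with
\begin{equation}\label{eq:arch}
\vol\Omega_i^\infty=V\prod_{v\mid\infty}t_{i,v},\qquad\vol L(\Omega_1^\infty,\dots,\Omega_n^\infty)\le e^{C(n)\sqrt d}\,V^m\prod_{v\mid\infty}P_v(t_v).
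\end{equation}
For $K=\Q$ take the intervals $[0,t_{i,\infty}]$, which need no exponential factor.

Otherwise take $T_v,c_{i,v},u_{i,v}$ from~\eqref{eq:lewis}. On $\prod_{v\mid\infty}K_v=\R^d$ define $q_j(\theta)=\sum_vc_{j,v}|\theta_v|^2$. Under the standard Gaussian measure, $\sum_j\E q_j=md$, and each $q_j$ has variance at most $2d$. Put $a=2\sqrt{n+1}$ and
$$\Theta=\{\theta:q_j(\theta)\le\E q_j+a\sqrt d\text{ for all }j\}.$$
By Chebyshev's inequality, with probability at least $1/2$ we have both $\theta\in\Theta$ and $\|\theta\|^2\ge d-a\sqrt d$. Hence $V=\vol\Theta\ge\frac12(2\pi e)^{d/2}e^{-a\sqrt d/2}$. Let
$$\Omega_i^\infty=\{(t_{i,v}^{1/d_v}\theta_v)_v:\theta\in\Theta\}.$$
Take $x_i\in\Omega_i^\infty$ with parameters $\theta_i\in\Theta$. By~\eqref{eq:lewis} and the Cauchy-Schwarz inequality, $\|T_v(Lx)_v\|^2\le\sum_ic_{i,v}|\theta_{i,v}|^2$. So $(T_v(Lx)_v)_v$ lies in the ball of squared radius $md+na\sqrt d$ in $\R^{md}$. Comparison with the Gaussian density bounds the volume of this ball by $(2\pi e)^{md/2}e^{na\sqrt d/2}$. This proves~\eqref{eq:arch}.

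For $\mus$, take $t_v=\one$ at the infinite places, so that the $\Omega_i^\infty$ coincide, and use $\cO_v$ at each finite place. Since $\vol L(\cO_v^n)=P_v(\one)$, the first assertion follows from~\eqref{eq:count}.

\emph{The finite places.} Now let $L$ be in normal form, and write $H=H(L)$. Choose an admissible family $(t_v)$ with $\prod P_v(t_v)\le2H$. Outside $S$ we have $P_v(t)=\max_Bt^B$. So by~\eqref{eq:absorb} we may assume that $t_v=\one$ outside $S$. Let $\mathcal N$ be the product of $N_v$ over the finite places of $S$. Lemma~\ref{lem:height} and the product formula give $\mathcal N\le H^{C(n)}$.

Fix a large integer $J$. At each finite $v\in S$, round $t_{i,v}$ up to the form $N_v^{z_{i,v}+\tau_{i,v}}$, with $z_{i,v}\in\Z$ and $\tau_{i,v}\in\{0,1/J,\dots,1-1/J\}$. This increases $\prod P_v(t_v)$ by a factor at most $\mathcal N^{m/J}$. Choose a basis attaining each $P_v(t_v)$. Group the finite places of $S$ according to this basis and the vector $(\tau_{i,v})_i$. There are at most $C(n,J)$ groups.

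Fix a group $\Sigma$, with basis $B$ and vector $(\tau_i)$. Let $\cO=\prod_{v\in\Sigma}\cO_v$, and let $R$ be the product of the residue fields. Choose $\delta_i\in\prod_{v\in\Sigma}K_v$ with $|\delta_i|_v=N_v^{z_{i,v}+1}$. For $i\notin B$ write $\ell_i=\sum_{j\in B}\gamma_{ji}\ell_j$, and put $\eta_{ji}=\gamma_{ji}\delta_i/\delta_j$. Cramer's rule and the choice of $B$ give $|\gamma_{ji}|_vt_{i,v}\le t_{j,v}$, that is,
$$|\eta_{ji}|_v\le N_v^{\tau_j-\tau_i}<N_v.$$
So $\eta_{ji}\in\cO$, and $\eta_{ji}$ vanishes in $R$ whenever $\tau_i>\tau_j$.

Apply Lemma~\ref{lem:chain} to the residues of the $\eta_{ji}$. Let $D_\tau\subseteq\cO$ be the preimage of the first member of the chain with at least $|R|^\tau$ elements. Put $\Omega_i^\Sigma=\delta_iD_{\tau_i}$. Then
$$\prod_{v\in\Sigma}t_{i,v}\le\vol\Omega_i^\Sigma\le C(n,J)\prod_{v\in\Sigma}t_{i,v}.$$
The coordinate along $\ell_j$ of any point of $L(\Omega_1^\Sigma,\dots,\Omega_n^\Sigma)$ lies in
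$$\delta_j\Big(D_{\tau_j}+\sum_{i\notin B}\eta_{ji}D_{\tau_i}\Big)\subseteq\delta_j\Big(D_{\tau_j}+\sum_{i\notin B}\eta_{ji}D_{\tau_j}\Big).$$
The inclusion holds because, for each $i$, either $D_{\tau_i}\subseteq D_{\tau_j}$ or $\eta_{ji}$ vanishes in $R$. Lemma~\ref{lem:chain} now gives
$$\vol L(\Omega_1^\Sigma,\dots,\Omega_n^\Sigma)\le C(n,J)\,|R|^{C(n)/J}\prod_{v\in\Sigma}P_v(t_v).$$

Let $\Omega_i=\Omega_i^\infty\times\prod_\Sigma\Omega_i^\Sigma$, so that $\vol\Omega_i\ge V$. The constant in~\eqref{eq:count} is at most $C(n,J)e^{C(n)\sqrt d}H^{1+C(n)/J}$. Since $H\ge2^{d/2}$, a large $J=J(n,\varepsilon)$ makes this at most $C(n,\varepsilon)H^{1+\varepsilon}$.
\end{proof}

\subsection{Proving the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that one of the lower bounds fails for every $k_0$ and $\alpha$. We then have a sequence of counterexamples with $m$ fixed, $k\to\infty$, $k/p\to0$ and images of size at most $H_0k^m$. By Proposition~\ref{prop:model}, the ultraproduct $\tilde L$ of the matrices has algebraic entries. The integer polynomial relations among these entries form a finitely generated ideal, so $\tilde L$ is a lift of almost every matrix in the sequence.

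Apply Proposition~\ref{prop:integrate} with all $\kappa_i=1$, and put $t_v=\one$ outside $S$, where $P_v(\one)=1$. We obtain
$$\lim|L(A_1,\dots,A_n)|/k^m\ge\prod_vP_v(t_v)\ge H(\tilde L).$$
If the sets are equal, then each $t_v$ is a multiple of $\one$. Since $P_v$ is homogeneous of degree $m$, the product then equals $\Hs(\tilde L)$. In both cases we have a contradiction.

For the upper bounds, Lemma~\ref{lem:height} shows that the height of $L$ is attained by one of finitely many lifts, from a list depending only on $n$ and $H_0$. Apply Proposition~\ref{prop:upper} to each of them, and use $2^{d/2}\le\Hs$ in part 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We may assume $m<n$. Bring $L$ to standard form over $\Q$; these operations remain valid modulo all large primes. By the product formula, $\prod_vP_v(\one)=g^{-1}\sum|\Delta_B|$. Propositions~\ref{prop:model} and~\ref{prop:integrate}, applied to reductions of this fixed matrix, give the lower bound as above. Proposition~\ref{prop:upper} gives the upper bound.
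\end{proof}

\section{Linear maps with rational entries}\label{sec:rational}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Write $k_i=|A_i|$, and consider a sequence with $|L(A_1,\dots,A_n)|=O(\prod k_i^{c_i})$. The image has at least $\prod_{i\in B}k_i$ points for every basis $B$, and $\prod k_i^{c_i}$ is a geometric mean of these products with positive weights. So all these products are comparable. The tree edges then show that all $k_i$ are comparable. Apply Propositions~\ref{prop:model} and~\ref{prop:integrate} with $k=k_1$. The factors of $\Gamma$ outside $S$ equal $1$, so
$$\lim|L(A_1,\dots,A_n)|/k^m\ge\prod_{v\in S}P_v(t_v)\ge\Gamma\prod_{v\in S}t_v^c=\Gamma\kappa^c.$$
This is the lower bound, since $\sum c_i=m$.

For sharpness, let $v=q$ be a prime and write $t_i=q^{\tau_i}$. With $\gamma_{ji}$ as in Proposition~\ref{prop:upper}, a basis $B$ attains $P_v(t)$ exactly when $|\gamma_{ji}|_vt_i\le t_j$ for all $j\in B$ and $i\notin B$. (Sufficiency follows by expanding the other minors in terms of the $\gamma_{ji}$.) These conditions survive the rounding $\tau_i\mapsto\lfloor\tau_i+\theta\rfloor$. So $\log(P_v(t)/t^c)$ is the average, over $\theta\in[0,1]$, of its values at the rounded points. Hence the infimum may be taken over powers of $q$.

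Choose near-minimizers $t_v$ for $v\in S$, using powers of $q$ at each prime $q$. Put
$$\Omega_i=[0,t_{i,\infty}]\times\prod_{q\in S}\{x\in\Q_q:|x|_q\le t_{i,q}\}.$$
Then $\vol\Omega_i=\prod_vt_{i,v}$ and $\vol L(\Omega_1,\dots,\Omega_n)=\prod_vP_v(t_v)$. The counting step of Proposition~\ref{prop:upper} produces arithmetic progressions whose ratio is arbitrarily close to $\Gamma$.
\end{proof}

\begin{example}
Let $L$ be a rational $2\times4$ matrix with no zero minor. Write
$$|\Delta_{12}\Delta_{34}|:|\Delta_{13}\Delta_{24}|:|\Delta_{14}\Delta_{23}|=a_1:a_2:a_3$$
with coprime positive integers $a_j$. This ratio is unchanged by row operations and column scalings. For any factorizations $a_j=x_jy_j$ into positive integers,
$$2\sum_j\sqrt{a_j}-o(1)\le\frac{\mu(L,k)}{k^2}\le\sum_j(x_j+y_j)+o(1)\qquad(k\to\infty,\ k/p\to0).$$

To see this, scale $L$ so that the three products equal the $a_j$. By the product formula, the infimum defining $H$ is unaffected. Pairing complementary bases gives
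$$P_\infty(t)\ge2\sqrt{t_1t_2t_3t_4}\sum_j\sqrt{a_j},\qquad P_q(t)\ge\sqrt{t_1t_2t_3t_4}\quad(q\text{ prime}).$$
Propositions~\ref{prop:model} and~\ref{prop:integrate} now give the lower bound. Next, multiply two columns by $s\in\Q^\times$ and one row by $1/s$. This multiplies one minor by $s$, divides the complementary minor by $s$, and fixes the other four. So we can make the six minors equal to $\pm x_j$ and $\pm y_j$, and Theorem~\ref{thm:int} gives the upper bound.

The two matrices studied in~\cite{HKK} have $(a_1,a_2,a_3)=(3,1,4)$ and $(9999,1,10000)$. Their constants lie in $[9.46,10]$ and $[401.98,402]$, respectively. For $(9,16,25)$ the constant is exactly $24$.
\end{example}

\section{A bound without an error term}\label{sec:exact}

We combine two ideas from zonotopal algebra~\cite{HR}: lowest-order terms of exponentials~\cite{BR}, and the dimension of a span of products of linear forms~\cite{Berget}. The hypothesis on the rows is what allows this to work modulo $p$.

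\begin{proof}[Proof of Theorem~\ref{thm:exact}]
After row operations, every row $y$ of $L$ satisfies $\sum_{y_i\ne0}(k_i-1)<p$. In characteristic zero, let $p$ stand in this proof for any integer exceeding $\sum(k_i-1)$. Regard each $\ell_i$ as a linear form in $z_1,\dots,z_m$, and let
$$\mathcal P=\operatorname{span}\Big\{\prod_i\ell_i^{e_i}:0\le e_i<k_i\Big\}.$$

We first show that $\dim\mathcal P\ge\sum_I\prod_{i\in I}(k_i-1)$, for any list of linear forms, zero forms included. If every nonzero form has $k_i=1$, both sides equal $1$. Otherwise take $\ell_i\ne0$ with $k_i\ge2$. Reduction modulo $\ell_i$ maps $\mathcal P$ onto the corresponding space for the reduced forms $\ell_j$, $j\ne i$. Its kernel contains $\ell_i$ times the space with $k_i$ lowered by one. The sum over $I$ splits into the two corresponding sums, so the claim follows by induction.

Every element of $\mathcal P$ has degree less than $p$ in each variable. So $\mathcal P$ embeds in the graded ring $R=\F[z]/(z_1^p,\dots,z_m^p)$. For $y\in\F^m$ put
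$$\mathcal E(y)=\prod_{j=1}^m\sum_{e<p}\frac{(y_jz_j)^e}{e!}\in R.$$
Then $\mathcal E(y+y')=\mathcal E(y)\mathcal E(y')$, and the component of $\mathcal E(a\ell_i)$ in degree $e<p$ is $a^e\ell_i^e/e!$. Let $W$ be the span of the $\mathcal E(y)$ with $y\in L(A_1,\dots,A_n)$.

Since $k_i\le p$, Vandermonde's determinant gives, for each $e<k_i$, a combination of the $\mathcal E(a\ell_i)$ with $a\in A_i$ whose lowest-order term is $\ell_i^e$. The product over $i$ of such combinations lies in $W$ and has lowest-order term $\prod\ell_i^{e_i}$. The lowest-order terms of elements of $W$ span a space of dimension $\dim W$. Hence
$$|L(A_1,\dots,A_n)|\ge\dim W\ge\dim\mathcal P.$$

Finally, let $L$ be totally unimodular and let $A_i=\{0,\dots,k_i-1\}$. Over $\Z$, the image lies in the zonotope $\sum_i[0,k_i-1]\ell_i$. By Stanley's formula~\cite{Stanley}, this zonotope has exactly $\sum_I\prod_{i\in I}(k_i-1)$ lattice points. Reduction preserves the independent sets and cannot enlarge the image, so equality holds.
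\end{proof}

\section{Questions}\label{sec:questions}

Several problems remain.
\begin{enumerate}
\item Does $\mu(L,k)/k^m$ converge for every algebraic matrix? Is the limit $10$ for the matrix with $(a_1,a_2,a_3)=(3,1,4)$?
\item What is the exact constant in $\mus(L,k)$ when $m\ge2$ and $K\ne\Q$? Our bounds differ by a factor $e^{O_n(\sqrt d)}$.
\item Can the error term in Theorem~\ref{thm:int} be improved to $O(k^{m-1})$?
\item What replaces the height when $k/p$ is a fixed constant that is not small?
\end{enumerate}

\begin{thebibliography}{HKK15}
\bibitem[Bal91]{Ball} K.~Ball. Shadows of convex bodies. \emph{Trans. Amer. Math. Soc.} 327, 1991.
\bibitem[Bar98]{Barthe} F.~Barthe. On a reverse form of the Brascamp-Lieb inequality. \emph{Invent. Math.} 134, 1998.
\bibitem[Ber10]{Berget} A.~Berget. Products of linear forms and Tutte polynomials. \emph{European J. Combin.} 31, 2010.
\bibitem[BR90]{BR} C.~de Boor and A.~Ron. On multivariate polynomial interpolation. \emph{Constr. Approx.} 6, 1990.
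\bibitem[Buk08]{Bukh} B.~Bukh. Sums of dilates. \emph{Combin. Probab. Comput.} 17, 2008.
\bibitem[CL25]{CL} D.~Conlon and J.~Lim. Sums of algebraic dilates. arXiv:2508.18586.
\bibitem[GR07]{GR} B.~Green and I.~Z. Ruzsa. Freiman's theorem in an arbitrary abelian group. \emph{J. London Math. Soc.} 75, 2007.
\bibitem[HKK15]{HKK} S.~Herdade, J.~Kim and S.~Kopparty. A Cauchy-Davenport theorem for linear maps. arXiv:1508.02100.
\bibitem[HR11]{HR} O.~Holtz and A.~Ron. Zonotopal algebra. \emph{Adv. Math.} 227, 2011.
\bibitem[KL06]{KL} S.~Konyagin and I.~\L aba. Distance sets of well-distributed planar sets for polygonal norms. \emph{Israel J. Math.} 152, 2006.
\bibitem[KP16]{KimP} J.~Kim and A.~Potukuchi. Cauchy-Davenport theorem for linear maps: simplification and extension. arXiv:1612.09217.
\bibitem[KP23]{KP} D.~Krachun and F.~Petrov. Tight lower bound on $|A+\lambda A|$ for algebraic integer $\lambda$. Preprint, 2023.
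\bibitem[Lew78]{Lewis} D.~R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63, 1978.
\bibitem[She74]{Shephard} G.~C. Shephard. Combinatorial properties of associated zonotopes. \emph{Canad. J. Math.} 26, 1974.
\bibitem[Sta91]{Stanley} R.~P. Stanley. A zonotope associated with graphical degree sequences. In \emph{Applied Geometry and Discrete Mathematics}, Amer. Math. Soc., 1991.
\bibitem[TV06]{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\end{thebibliography}

\end{document}
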